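\documentclass[11pt]{amsart}

\usepackage[leqno]{amsmath}
\usepackage{amssymb}

\swapnumbers

\newcommand{\pairing}[2]{\langle\,#1\,,\,#2\,\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\title{A Spanning Tree Formula for Universal Khovanov Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\noindent In \cite{CK} and \cite{Weh}, A. Champanerkar, I. Kofman and S. Wehrli showed that the reduced Khovanov complex of a link diagram retracts onto a complex with one generator for each spanning tree of a Tait graph. Their arguments give no formula for the boundary map. L. Roberts found a formula by twisting the Khovanov complex with weights on the edges of the diagram, \cite{LR}, and T. Jaeger proved that for knots the twisted complex still computes Khovanov homology, \cite{TJ}. N. Duong and Roberts, \cite{DR}, carried the construction over to the skein homology of M. Asaeda, J. Przytycki and A. Sikora for tangles in thickened surfaces, \cite{APS1}, \cite{APS2}. Related complexes arise in Heegaard Floer theory, \cite{Bald}, \cite{Kriz}.\\

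\noindent Three things are lost in these formulas. They compute Khovanov homology only in characteristic $2$; A. Manion's signs, \cite{Mann}, lead to the odd theory instead. They do not see the deformations of Lee and Bar-Natan, \cite{Lee}, \cite{Bar}, and so miss Rasmussen's invariant, \cite{Ras}. And of the two gradings they keep only the combination $\delta$. Discrete Morse theory gives an integral spanning tree complex, \cite{BCD}, but its coefficients are signed counts of gradient paths.\\

\noindent In this paper we repair the first two losses, and the third in characteristic $0$, by letting the weights {\em anticommute}. The main result is a closed formula, on spanning trees, for the reduced Bar-Natan complex over $\Z[H]$. This is the universal form of Khovanov homology, from which the reduced, unreduced and Lee theories can all be obtained, \cite{Naot}, \cite{ILM}. The formula has degree at most two in $H$, and relates two trees only when they differ by the exchange of one edge.\\

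\noindent Let $\Sigma$ be a compact, connected, oriented surface, and let $T$ be a tangle diagram in $\Sigma$ with a non-empty set of endpoints $B\subset\partial\Sigma$. Number its crossings $1,\ldots,n$. A {\em resolution} $r\in\{0,1\}^{n}$ smooths each crossing in the usual way, and $|r|=\sum_{c}r(c)$. The arcs and noncontractible circles of a resolution will be called {\em essential}. A {\em state} is a resolution with a sign $\pm$ on each circle, and a {\em generator} is a state with no contractible circles.\\

\noindent Orient an arc component of $T$. It runs through edges $e_{0},e_{1},\ldots,e_{m}$, and between $e_{t-1}$ and $e_{t}$ it visits a crossing $c_{t}$. If $T$ has several arcs, sums over the indices $k$ and $t$ are understood to be taken along each arc and then added.

\begin{defn}
A {\em weighting} of $T$ in a ring $R$ assigns an element $v_{k}\in R$ to each edge $e_{k}$ of each arc component, so that
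\begin{enumerate}
\item the weights of distinct edges anticommute, and
\item for each contractible circle $C$ in each resolution, the sum $[C]$ of the weights along $C$ is invertible.
\end{enumerate}
Edges on closed components have weight $0$. We put
$$
z_{k}=v_{k}^{2},\qquad y_{c}=\sum_{t\,:\,c_{t}=c}(-1)^{t}(z_{0}+\cdots+z_{t-1}).
$$
\end{defn}

\noindent The elements $z_{k}$ and $y_{c}$ commute with all the weights, and $[C]^{2}=\sum_{e_{k}\subset C}z_{k}$. So if $T$ has no closed components there is a weighting in the Clifford algebra $R_{\Z}$ generated over $\Z$ by anticommuting variables $v_{k}$ and the inverses of all non-empty sums of distinct $z_{k}$. For a field $\F$ there is likewise a weighting in the division ring $R_{\F}$ of fractions in anticommuting variables over $\F$. Closed components are discussed in section \ref{sec:twisted}.\\

\noindent We call $T$ {\em planar} if $\Sigma$ is a disc and $B$ has two points, so that $T$ is a diagram of a link in $S^{3}$, cut open at a point. The generators are then the resolutions consisting of a single arc, which correspond to the spanning trees of a Tait graph. Changing such a resolution $r$ at a crossing $c$ splits off a circle $C(r,c)$. For $c<c'$ let
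$$
\epsilon(r,c,c')=(-1)^{|r|+r(c)+r(c+1)+\cdots+r(c'-1)}.
$$

\begin{defn}\label{def:planar}
Let $T$ be planar and weighted in $R$. Let $CT(T)$ be the free right $R[H]$-module on the generators, and set $\partial r=\sum_{r'}r'\cdot\pairing{r}{r'}$, where
\begin{equation}\label{eqn:diag}
\pairing{r}{r}=(-1)^{|r|}H\left(\sum_{c}\frac{y_{c}}{[C(r,c)]}-\sum_{k\ \mathrm{odd}}v_{k}\right).
\end{equation}
If $r'$ differs from $r$ at exactly two crossings $c<c'$, then
\begin{equation}\label{eqn:off}
\pairing{r}{r'}=\epsilon(r,c,c')\,(Hy_{c})^{r(c)}(Hy_{c'})^{r(c')}\left(\frac{1}{[C(r,c')]}-\frac{1}{[C(r,c)]}\right).
\end{equation}
All other coefficients are $0$. The grading is $\delta(r)=|r|$, $\delta(H)=2$.
\end{defn}

\begin{theorem}\label{thm:main}
Let $T$ be planar and weighted in $R$, and let $SK(T)$ be its reduced Bar-Natan complex over $\Z[H]$. Then $\partial^{2}=0$, and $(CT(T),\partial)$ is homotopy equivalent to $SK(T)\otimes_{\Z}R$ as a $\delta$-graded complex of $R[H]$-modules.
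\end{theorem}

\noindent {\bf Note:} Tensoring with $R_{\Z}$ is exact and preserves both the rank and the torsion of a finitely generated abelian group (see section \ref{sec:twisted}). Thus $CT(T)/H$ determines the $\delta$-graded reduced Khovanov homology over $\Z$. Our gradings are not normalized: the usual $q-2h$ is $n_{+}-\delta$, where $n_{\pm}$ count the positive and negative crossings. In particular, for a knot $K$ and $R=R_{\F}$, the Rasmussen invariant $s_{\F}(K)$ is $n_{+}$ minus the grading of a generator of the homology modulo torsion, \cite{KWZ1}.\\

\noindent On a general surface we take $H=0$. A {\em move} from a generator $s$ to a generator $s'$ changes two crossings, in a given order, from the $0$-resolution to the $1$-resolution. The first change must create a contractible circle, either by pinching it off an essential component or by joining two noncontractible circles of opposite signs. The second must remove that circle by the reverse of one of these operations. All other signs are carried along. Let $CT(T)$ be the free right $R$-module on the generators, with
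\begin{equation}\label{eqn:surface}
\pairing{s}{s'}=\epsilon(r,c,c')\left(\frac{1}{[C']}-\frac{1}{[C]}\right).
\end{equation}
Here $r$ is the resolution of $s$, the two crossings are $c<c'$, and $C$ and $C'$ are the circles created by the moves from $s$ to $s'$ which start at $c$ and at $c'$. A term is omitted if there is no such move. In characteristic $2$, \eqref{eqn:surface} is the formula of \cite{DR}.

\begin{theorem}\label{thm:surface}
Let $T$ be a tangle diagram in $\Sigma$, weighted in $R$, and let $SK(T)$ be its integral Asaeda--Przytycki--Sikora complex. Then $(CT(T),\partial)$ is a chain complex homotopy equivalent to $SK(T)\otimes_{\Z}R$. The equivalence preserves $\delta$ and the decomposition by glyphs.
\end{theorem}

\noindent The homological grading is not a grading on $CT(T)$. It survives as the spectrum of an operator.

\begin{theorem}\label{thm:grading}
In either setting, formula \eqref{eqn:calN} defines a $\delta$-preserving endomorphism $\cN$ of $CT(T)$, each of whose terms involves at most four changes of resolution. It satisfies $\cN\partial-\partial\cN=\partial$, and acts as multiplication by $i$ on the part of the homology corresponding to homological grading $i$ in $SK(T)\otimes R$.
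\end{theorem}

\noindent Thus $\partial$ and $\cN$ together recover the bigraded theories over $\Q$. For an alternating knot, the coefficients of the Jones polynomial are, up to sign, the multiplicities of the eigenvalues of $\cN$; see corollary \ref{cor:jones}.\\

\noindent A feature of definition \ref{def:planar} is that, up to rescaling the generators, the matrix of $\partial$ at $H=1$ does not depend on which strand passes over at each crossing. A single matrix therefore serves for all $2^{n}$ knot diagrams with a given shadow. To state the consequences, write the reduced Bar-Natan homology of a knot $K$ over a field $\F$ as $\F[H]\oplus\bigoplus_{i}\F[H]/(H^{k_{i}})$. Let $u_{\F}(K)=\max k_{i}$ (or $0$ if there is no torsion) and $\ell_{\F}(K)=\sum k_{i}$.

\begin{theorem}\label{thm:shadow}
Let $T$ be a diagram of a knot $K$ with $n$ crossings and $\tau$ spanning trees. For $\varepsilon\in\{\pm1\}^{n}$, change the crossings in $S=\{c\,|\,\varepsilon_{c}=-1\}$ to get a diagram $T_{\varepsilon}$ of a knot $K_{\varepsilon}$. Let $\F$ be a field.
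\begin{enumerate}
\item $|u_{\F}(K)-u_{\F}(K_{\varepsilon})|$ is at most the difference between the largest and smallest values of $\sum_{c\in S}r(c)$ on the generators $r$ of $T$. In particular, changing every crossing in a connected alternating tangle with $2k$ ends changes $u_{\F}$ by at most $k-1$.
\item There are convex polytopes in $\R^{n}$, independent of $\varepsilon$, whose support functions $h_{+}$ and $h_{-}$ satisfy
$$
s_{\F}(K_{\varepsilon})=\tfrac{1}{2}\,\mathrm{writhe}(T_{\varepsilon})-h_{+}(\varepsilon)+h_{-}(\varepsilon),
$$
$$
1+2\,\ell_{\F}(K_{\varepsilon})=\tau-h_{+}(\varepsilon)-h_{-}(\varepsilon).
$$
\end{enumerate}
\end{theorem}

\noindent The plan of twisting, sliding the weights and collapsing is that of \cite{LR}, \cite{TJ} and \cite{DR}. The reversed saddle as a homotopy between dots is used in \cite{HN}. Adding reversed saddles to the differential, and the resulting isomorphisms for crossing changes, are ideas of J. Batson and C. Seed, \cite{BS}. Exterior variables are attached to dots in \cite{BLS}; ours differ in having invertible squares, which is what makes the collapse possible. Operators quadratic in the dot homotopies appear, for another purpose, in \cite{GHM} and \cite{Sano}.\\

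\noindent The results have limits which should be stated. The operator $\cN$ sees the homological grading of $p$-torsion only modulo $p$. We do not treat closed surfaces. Nor do we settle the categorified wrapping number conjecture for skein homology (see \cite{DZ}, \cite{Ren}), or the mutation invariance of integral Khovanov homology (see \cite{KWZ2}).\\

\noindent Section \ref{sec:example} contains some small calculations. In section \ref{sec:twisted} we define the twisted complex, and in section \ref{sec:Jaeger} we show that it is isomorphic to the untwisted one. Section \ref{sec:collapse} collapses it, proving theorems \ref{thm:main} and \ref{thm:surface}. Theorem \ref{thm:grading} is proved in section \ref{sec:grading}, and theorem \ref{thm:shadow} in section \ref{sec:shadow}. Section \ref{sec:alternating} concerns alternating diagrams.

\section{Examples}\label{sec:example}

\noindent{\bf Example 1:} For an arc with one kink, $c_{1}=c_{2}$ and there is one generator. The circle split off is the edge $e_{1}$, and $y_{1}=z_{1}$. So \eqref{eqn:diag} is $\pm H(z_{1}v_{1}^{-1}-v_{1})=0$, as it should be for the unknot.\\

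\noindent{\bf Example 2:} For the standard diagram of the positive trefoil, the visits $c_{1},\ldots,c_{6}$ are $1,2,3,1,2,3$, and the generators are $100$, $010$ and $001$. The circles next to them are
$$
000:\ e_{1}e_{3}e_{5},\qquad 110:\ e_{1}e_{4},\qquad 011:\ e_{2}e_{5},\qquad 101:\ e_{1}e_{2}e_{4}e_{5},
$$
while $111$ has the two circles $e_{1}e_{4}$ and $e_{2}e_{5}$. We can therefore weight the diagram in the quaternions, with $v_{4}=\mathbf{i}$, $v_{5}=\mathbf{j}$ and the other weights zero. Then $(y_{1},y_{2},y_{3})=(0,1,-2)$. Writing images as columns, and choosing the circle $e_{1}e_{4}$ of $111$ in section \ref{sec:collapse}, we find
$$
\partial=H\begin{pmatrix}0&\mathbf{j}-\mathbf{i}&\mathbf{i}-\mathbf{j}\\0&0&0\\0&0&0\end{pmatrix},\qquad
\cN=\begin{pmatrix}3&1+\mathbf{k}&-4-\mathbf{k}\\0&4&-4\\0&2&-2\end{pmatrix}.
$$
The homology is $R[H]\oplus R[H]/(H)$, generated in $\delta=1$, so $s=3-1=2$. The eigenvalues of $\cN$ are $0,2,3$, which are the homological gradings of the reduced Khovanov homology of the trefoil.\\

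\noindent{\bf Example 3:} The diagonal terms need not vanish. On the same diagram, take anticommuting weights $v_{1},v_{2},v_{3}$ of square $1$, and the others zero. Now $(y_{1},y_{2},y_{3})=(3,-2,1)$. The diagonal coefficient of $100$ is $H(v_{1}-\frac12v_{2}-\frac12v_{3})$, whose square is $\frac32H^{2}$. Going to $010$ and back contributes $-3H^{2}$ to $\partial^{2}$, and going to $001$ and back contributes $\frac32H^{2}$. The three terms cancel.

\section{Defining the twisted complexes}\label{sec:twisted}

\subsection{The untwisted complex} We treat the two settings together, with the convention that $H=0$ unless $T$ is planar. Let $SK(T)$ be freely spanned by the states, over $\Z[H]$ or $\Z$ accordingly. For a crossing $c$, let $r^{c}$ be the resolution $r$ changed at $c$. Whichever value $r(c)$ has, the saddle map $S_{c}$ from states on $r$ to states on $r^{c}$ acts on the components it touches as follows.
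\begin{enumerate}
\item Two contractible circles merge by $(++)\mapsto(+)$, $(+-),(-+)\mapsto(-)$, $(--)\mapsto H(-)$. A contractible circle divides into two contractible circles by $(+)\mapsto(+-)+(-+)-H(++)$, $(-)\mapsto(--)$.
\item A contractible circle merges into an essential component by $(+)\mapsto1$, $(-)\mapsto0$. It is pinched off by $1\mapsto(-)-H(+)$. The essential component keeps its sign, if it has one.
\item Two noncontractible circles merge into a contractible circle by $(+-),(-+)\mapsto(-)$ and $(++),(--)\mapsto0$. In the other direction, $(+)\mapsto(+-)+(-+)$ and $(-)\mapsto0$.
\item All other saddles are zero.
\end{enumerate}
Let $\sigma(r,c)=(-1)^{r(1)+\cdots+r(c-1)}$. Define $a_{c}$ to be $\sigma(r,c)S_{c}$ when $r(c)=0$, and zero otherwise. Define $b_{c}$ to be $\sigma(r,c)S_{c}$ when $r(c)=1$, and zero otherwise. With $d=\sum_{c}a_{c}$, the module $SK(T)$ is the complex of \cite{APS1}, \cite{APS2}, written cohomologically. For planar $T$ it is the reduced Bar-Natan complex: the signs $+$ and $-$ stand for $1$ and $x$ in the Frobenius algebra $\Z[H][x]/(x^{2}-Hx)$, and we have set $x=0$ on the arc.\\

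\noindent For a state on $r$, the homological grading is $|r|$. Let $j$ be the sum of the signs on its contractible circles, and let $\delta=|r|-j$. Then $d$ raises $\delta$ by $2$. The {\em glyph} of a state, \cite{DR}, records the isotopy classes of its arcs and, for each isotopy class of noncontractible circle, the sum of the signs on circles in that class. Every operator below preserves the glyph. (On each glyph, our $\delta$ differs from that of \cite{DR} by a constant.)\\

\noindent For an edge $e$, let $X_{e}$ act by $(+)\mapsto(-)$, $(-)\mapsto H(-)$ on the circle through $e$ if it is contractible, and by zero if $e$ lies on an essential component.

\begin{lemma}\label{lem:local}
The operators $S_{c}$ and $X_{e}$ all commute, and $X_{e}^{2}=HX_{e}$. If a strand enters the crossing $c$ along $e$ and leaves along $f$, then
$$
S_{c}^{2}=X_{e}+X_{f}-H,\qquad X_{e}S_{c}=X_{f}S_{c}.
$$
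\end{lemma}

\noindent{\bf Proof:} In both resolutions of $c$, the edges $e$ and $f$ lie on different local arcs. For planar $T$ the statements are then the standard identities of the Frobenius algebra: multiplication $\mu$ and comultiplication $\Delta$ are bimodule maps, $\Delta\mu$ is multiplication by $x\otimes1+1\otimes x-H$, and $\mu\Delta$ is multiplication by $2x-H$.\\

\noindent Now let $H=0$. That $S_{c}$ and $S_{c'}$ commute on $r$ is the identity $d^{2}=0$ of \cite{APS1}, \cite{APS2}, applied to the diagram in which the two crossings are chosen so that $r$ gives both the $0$-resolution. For a saddle of type (1) the remaining identities hold as before. For a saddle of type (2) or (3), a contractible circle going in must have sign $+$ for the result to be non-zero, and a contractible circle coming out has sign $-$. So for types (2), (3) and (4) we have $X_{g}S_{c}=0=S_{c}X_{g}$ whenever $g$ is on a component touched by the saddle. Other $X_{g}$ clearly commute with $S_{c}$.\\

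\noindent It remains to compute $S_{c}^{2}$ for these types. If both local arcs lie on essential components, then $S_{c}$ is zero or creates a circle with sign $-$, which the second saddle kills. So $S_{c}^{2}=0=X_{e}+X_{f}$. If just one lies on a contractible circle, $S_{c}^{2}$ sends $(+)$ to $(-)$ on that circle and kills $(-)$, as required. Finally, a contractible circle separates $\Sigma$, so a saddle with both feet on it divides it in two. If the two are noncontractible, then $S_{c}^{2}$ sends $(+)$ to $2(-)$ and kills $(-)$, as does $X_{e}+X_{f}$. $\Diamond$\\

\noindent It follows that the $b_{c}$ anticommute and square to zero, and that $db_{c}+b_{c}d=S_{c}^{2}$. Along each arc, put
$$
x_{k}=\begin{cases}X_{e_{k}}&k\text{ even}\\H-X_{e_{k}}&k\text{ odd}\end{cases}\qquad\quad\beta_{t}=(-1)^{t}b_{c_{t}},\qquad\quad B_{k}=\sum_{t>k}\beta_{t}.
$$
The $x_{k}$ commute with $d$ and the $\beta_{t}$, and lemma \ref{lem:local} gives
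\begin{equation}\label{eqn:rel}
d\beta_{t}+\beta_{t}d=x_{t}-x_{t-1},\qquad(x_{t-1}+x_{t})\beta_{t}=H\beta_{t}.
\end{equation}
For the last edge of an arc we have $x_{m}=0$ and $B_{m}=0$. Indeed, $e_{m}$ lies on an arc in every resolution, and $m$ is even when $T$ is planar.

\subsection{Adding the weights} On $SK(T)\otimes R$, let $\eta_{k}$ act on a state $s$ with resolution $r$ by
$$
\eta_{k}(s\otimes\rho)=(-1)^{k+|r|}\,s\otimes v_{k}\rho.
$$
The $\eta$'s for distinct edges anticommute. Each anticommutes with all the $a_{c}$ and $b_{c}$, and commutes with all the $x_{k}$. The square $\eta_{k}^{2}=z_{k}$ commutes with all these operators.

\begin{defn}
The {\em twisted complex} of $T$ is $SK(T)\otimes R$ with the operator
$$
D=d+\sum_{k}\big(\eta_{k}x_{k}+Hz_{k}B_{k}\big)=\sum_{c}\big(a_{c}+Hy_{c}b_{c}\big)+\sum_{k}\eta_{k}x_{k}.
$$
\end{defn}

\noindent The $b_{c}$ preserve $\delta$, so $D$ raises it by $2$. We will see in the next section that $D^{2}=0$.

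\subsection{Coefficient rings} The ring $R_{\Z}$ is free of finite rank over the ring $\mathcal{O}$ obtained from $\Z[z_{k}]$ by inverting the non-empty sums of distinct variables. Hence it is flat over $\Z$. None of these sums vanishes modulo a prime $p$, so the localization of $\mathcal{O}$ at $p\mathcal{O}$ is a discrete valuation ring with uniformizer $p$. A finitely generated abelian group $A$ is therefore determined by $A\otimes R_{\Z}$.\\

\noindent Over a field $\F$, the ring of polynomials in anticommuting variables $v_{k}$ has no zero divisors, as one sees from leading monomials, and it is finite over the central subring $\F[z_{k}]$. Tensoring with $\F(z_{k})$ gives a finite dimensional algebra without zero divisors. This is the division ring $R_{\F}$.\\

\noindent{\bf Note:} These rings also give weightings when $T$ has closed components, provided every contractible circle of every resolution uses an edge of an arc component. This can always be arranged by Reidemeister II moves. Push an arc across each edge of each closed component, so that every such edge ends at a crossing with an arc. A circle in a resolution must then turn onto an edge of the arc. So theorem \ref{thm:main} applies to a diagram of every link in $S^{3}$, and theorem \ref{thm:surface} to a diagram of every tangle with $B\neq\emptyset$. When $\partial\Sigma\neq\emptyset$, links are covered by adding a small trivial arc, which does not change $SK(T)$.

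\section{Jaeger's trick with anticommuting weights}\label{sec:Jaeger}

\noindent Since $(\eta_{k}\beta_{t})^{2}=0$, the operator $1+\eta_{k}\beta_{t}$ is invertible, and it preserves $\delta$. Let
$$
\Phi_{k}=(1+\eta_{k}\beta_{m})\cdots(1+\eta_{k}\beta_{k+2})(1+\eta_{k}\beta_{k+1}),\qquad\Phi=\prod_{k}\Phi_{k}.
$$
Factors belonging to different edges commute, so the order of the second product does not matter.

\begin{prop}\label{prop:slide}
$\Phi D=d\,\Phi$. In particular $D^{2}=0$, and the twisted complex is isomorphic to $(SK(T)\otimes R,d)$.
\end{prop}

\noindent{\bf Proof:} Fix an edge, and write $\eta$ and $z$ for its operator and the square of its weight. For a position $p$ on its arc let $W_{p}=\eta x_{p}+HzB_{p}$. Let $D_{0}$ be the sum of $d$ and the corresponding terms for the other weights, placed at any positions. With $u=\eta\beta_{t}$, we claim that
\begin{equation}\label{eqn:step}
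(D_{0}+W_{t})(1+u)=(1+u)(D_{0}+W_{t-1}).
\end{equation}
The terms for the other weights commute with $u$, so by \eqref{eqn:rel},
$$
D_{0}u-uD_{0}=-\eta(d\beta_{t}+\beta_{t}d)=-\eta(x_{t}-x_{t-1}).
$$
Next, $W_{t}-W_{t-1}=\eta(x_{t}-x_{t-1})-Hz\beta_{t}$. Finally, $B_{t}$ commutes with $u$ and $u\beta_{t}=0$, so $B_{t}u=uB_{t-1}$. Using \eqref{eqn:rel} again,
$$
W_{t}u-uW_{t-1}=z(x_{t}+x_{t-1})\beta_{t}=Hz\beta_{t}.
$$
These three expressions add to zero, which is \eqref{eqn:step}. Thus $\Phi_{k}$ moves the weight of $e_{k}$ from position $k$ to position $m$, where $W_{m}=0$. After all the weights have been moved, only $d$ remains. $\Diamond$

\section{Collapsing the twisted complex}\label{sec:collapse}

\noindent We sort the terms of $D$ by their effect on $j$, where $H$ and $R$ do not contribute to $j$:
$$
D=\partial_{V}+E,\qquad E=E_{-1}+E_{0}+E_{1}.
$$
Here $\partial_{V}$ lowers $j$ by $2$, and $E_{i}$ changes it by $i$. We have
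$$
\partial_{V}=(-1)^{|r|}\sum_{C}[C]\,\overline{X}_{C},\qquad E_{-1}=\sum_{c}\big(\overline{a}_{c}+Hy_{c}\overline{b}_{c}\big),
$$
where $C$ runs over the contractible circles, $\overline{X}_{C}$ sends $(+)$ to $(-)$ on $C$ and kills $(-)$, and $\overline{a}_{c}$, $\overline{b}_{c}$ are the saddle maps with their terms in $H$ left out. Those omitted terms make up $E_{1}$. The operator $E_{0}$ is the rest of $\sum\eta_{k}x_{k}$. It sends each state to a multiple of itself, and on a generator it is $-(-1)^{|r|}H\sum_{k\ \mathrm{odd}}v_{k}$.\\

\noindent Let $\iota$ and $P$ be the inclusion of, and the projection onto, the span of the generators. In each resolution which has a contractible circle, choose one such circle $C$, and let
$$
\kappa=(-1)^{|r|}\,[C]^{-1}Y_{C},
$$
where $Y_{C}$ sends $(-)$ to $(+)$ on $C$ and kills $(+)$. Put $\kappa=0$ on generators.

\begin{lemma}
$\partial_{V}^{2}=0$ and $\partial_{V}\kappa+\kappa\partial_{V}=1-\iota P$. Moreover, $\kappa^{2}$, $\kappa\iota$, $P\kappa$, $\partial_{V}\iota$ and $P\partial_{V}$ are all zero.
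\end{lemma}

\noindent{\bf Proof:} Distinct circles $C,C'$ of one resolution have no edge in common, so $[C']$ anticommutes with $[C]$ and with $[C]^{-1}$. All terms involving two different circles therefore cancel in pairs. What remains follows from $\overline{X}_{C}^{2}=Y_{C}^{2}=0$ and $\overline{X}_{C}Y_{C}+Y_{C}\overline{X}_{C}=1$. $\Diamond$\\

\noindent Since $\kappa$ raises $j$ by $2$, both $\kappa E$ and $E\kappa$ raise it by at least $1$, and they are nilpotent. The homological perturbation lemma, \cite{Cr}, now says that
$$
\widehat{\iota}=\sum_{k\geq0}(-\kappa E)^{k}\iota,\qquad\widehat{P}=\sum_{k\geq0}P(-E\kappa)^{k}
$$
are inverse homotopy equivalences, with $\widehat{P}\,\widehat{\iota}=1$, between the twisted complex and the span of the generators equipped with the differential $\sum_{k\geq0}PE(-\kappa E)^{k}\iota$. They preserve $\delta$ and the glyph.\\

\noindent{\bf Proof of theorems \ref{thm:main} and \ref{thm:surface}:} By proposition \ref{prop:slide}, it is enough to identify this differential with $\partial$. Generators have $j=0$, and $E(\kappa E)^{k}$ changes $j$ by at least $k-1$. So only $k=0$ and $k=1$ contribute, and the differential is
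\begin{equation}\label{eqn:collapsed}
PE_{0}\,\iota-PE_{-1}\,\kappa\,E_{-1}\,\iota.
\end{equation}
Apply the second term to a generator with resolution $r$. A non-zero first saddle, at a crossing $c$, creates exactly one contractible circle $C$, with sign $-$. Then $\kappa$ changes the sign to $+$ and multiplies by $(-1)^{|r|+1}[C]^{-1}$. The second saddle, at a crossing $c'$, must remove $C$ by rule (2) or (3). Each generator so obtained occurs with the coefficient
\begin{equation}\label{eqn:path}
(-1)^{|r|}\,\sigma(r,c)\,\sigma(r^{c},c')\,(Hy_{c})^{r(c)}(Hy_{c'})^{r^{c}(c')}\,[C]^{-1}.
\end{equation}
The sign in \eqref{eqn:path} is $\epsilon(r,c,c')$ if $c<c'$, and $-\epsilon(r,c',c)$ if $c'<c$.\\

\noindent When $H=0$, the first term of \eqref{eqn:collapsed} vanishes, and \eqref{eqn:path} is zero unless both crossings change from $0$ to $1$. The pairs of saddles which remain are the moves of the introduction, and we get \eqref{eqn:surface}.\\

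\noindent When $T$ is planar, every first saddle is non-zero. The terms with $c'=c$ give $(-1)^{|r|}H\sum_{c}y_{c}[C(r,c)]^{-1}$, which with $PE_{0}\iota$ is \eqref{eqn:diag}. If a generator $r'$ differs from $r$ at two crossings, then it is reached by changing them in either order, and the two contributions add to \eqref{eqn:off}. $\Diamond$

\section{Recovering the homological grading}\label{sec:grading}

\noindent Let $N$ multiply a state on $r$ by $|r|$, so that $Nd-dN=d$ and $N\beta_{t}-\beta_{t}N=-\beta_{t}$. Although $\Phi$ is a long product, conjugating $N$ by it produces only linear and quadratic terms.

\begin{lemma}
The operator $\widetilde{N}=\Phi^{-1}N\Phi$ is given by
$$
\widetilde{N}=N-\sum_{k<t}\eta_{k}\beta_{t}-2\sum_{k<t<t'}z_{k}\,\beta_{t}\beta_{t'}.
$$
\end{lemma}

\noindent{\bf Proof:} Fix $k$ and write $u_{t}=\eta_{k}\beta_{t}$. Then $u_{t}u_{t'}=-z_{k}\beta_{t}\beta_{t'}$ and $u_{t}u_{t'}u_{t}=0$. Hence
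$$
(1-u_{t})N(1+u_{t})=N-u_{t},\qquad(1-u_{t})u_{t'}(1+u_{t})=u_{t'}+2z_{k}\beta_{t}\beta_{t'},
$$
while a product of two $\beta$'s commutes with every $u_{t}$. Conjugating by the factors of $\Phi_{k}$ in the order $t=m,m-1,\ldots,k+1$ therefore adds to $N$ the terms with index $k$ in the statement. These terms commute with the factors of $\Phi$ belonging to other edges. $\Diamond$\\

\noindent We define
\begin{equation}\label{eqn:calN}
\cN=\sum_{\substack{k,l\geq0\\k+l\leq2}}P(-E\kappa)^{k}\,\widetilde{N}\,(-\kappa E)^{l}\,\iota.
\end{equation}

\noindent{\bf Proof of theorem \ref{thm:grading}:} The operator $\widetilde{N}$ lowers $j$ by at most $2$, and each factor $E\kappa$ or $\kappa E$ raises it by at least $1$. So the terms with $k+l>2$ would vanish, and $\cN=\widehat{P}\widetilde{N}\widehat{\iota}$. Each term of \eqref{eqn:calN} preserves $\delta$ and contains at most four saddles. By proposition \ref{prop:slide} we have $\widetilde{N}D-D\widetilde{N}=D$, whence
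$$
\cN\partial-\partial\cN=\widehat{P}D\,\widehat{\iota}=\partial.
$$
In particular $\cN$ takes cycles to cycles and boundaries to boundaries. Since $\widehat{\iota}\,\widehat{P}$ induces the identity on homology, the isomorphism induced by $\Phi\widehat{\iota}$ carries the action of $\cN$ to that of $N$. $\Diamond$

\section{Behavior under crossing changes}\label{sec:shadow}

\noindent In this section $T$ is a planar diagram of a knot, weighted in $R=R_{\F}$. Each $y_{c}$ is invertible: if $t'$ is the second visit to $c$, then $z_{t'-1}$ has coefficient $\pm1$ in $y_{c}$. The diagrams $T_{\varepsilon}$ have the same edges and the same elements $y_{c}$ as $T$. They also have the same states, regarded as pictures. We continue to write $r$ for the code of a resolution with respect to $T$, and put $r(S)=\sum_{c\in S}r(c)$.

\begin{prop}\label{prop:change}
There are signs for which the map
$$
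f:CT(T)\longrightarrow CT(T_{\varepsilon}),\qquad f(r)=\pm\,r\cdot\prod_{c\in S}(Hy_{c})^{r(c)}
$$
satisfies $f\partial=(-1)^{|S|}\partial f$.
\end{prop}

\noindent{\bf Proof:} It is enough to treat $S=\{c\}$. Negating all the weights negates $\partial$, so we give $T_{\varepsilon}$ the weights $-v_{k}$ and look for a chain map. As the parity of $|r|$ has changed too, the operators $\kappa$ and $E_{0}$ are the same for the two diagrams. Let $f$ multiply every state on $r$ by $(-1)^{r(c+1)+\cdots+r(n)}(Hy_{c})^{r(c)}$. This commutes with $\kappa$ and $E_{0}$. The operator $E_{-1}$ for $T_{\varepsilon}$ differs from that for $T$ in two ways: the saddles at crossings after $c$ change sign, and the factor $Hy_{c}$ moves from one saddle at $c$ to the other. The two factors of $f$ account for these differences. Now use \eqref{eqn:collapsed}. $\Diamond$\\

\noindent{\bf Proof of theorem \ref{thm:shadow}(1):} Let $m_{-}$ and $m_{+}$ be the least and greatest values of $r(S)$ on generators. Then $H^{-m_{-}}f$ and $H^{m_{+}}f^{-1}$ are defined over $R[H]$. They induce maps on homology whose composites, in both orders, are multiplication by $H^{m_{+}-m_{-}}$. So if $H^{a}$ kills the torsion on one side, $H^{a+m_{+}-m_{-}}$ kills it on the other. The inequality follows from theorem \ref{thm:main}.\\

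\noindent Suppose $S$ is the set of crossings of a connected alternating tangle with $2k$ ends. Color the diagram so that the $1$-resolution joins the black quadrants at each crossing in $S$, and let $b$ be the number of black regions in the disc containing the tangle. For a generator $r$, the crossings in $S$ with $r(c)=1$ form a forest on these $b$ regions. Each of its components reaches the boundary of the disc, since $r$ has no circles, and at most $k$ of the regions meet that boundary. So the forest has between $1$ and $k$ components, and $b-k\leq r(S)\leq b-1$. $\Diamond$\\

\noindent{\bf Proof of theorem \ref{thm:shadow}(2):} Let $V=R^{\tau}$ be the span of the generators, and let $L_{+}$ and $L_{-}$ be the kernel and image of $\partial$ at $H=1$ for the diagram $T_{\varepsilon}$. Call a set $A$ of generators a {\em base} for a subspace $L$ if the coordinate projection $L\rightarrow R^{A}$ is an isomorphism. By proposition \ref{prop:change}, changing $\varepsilon$ only rescales the coordinates, so the bases for $L_{\pm}$ do not depend on $\varepsilon$.\\

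\noindent Filter $V$ by letting $V_{a}$ be the span of the generators with $\delta\leq a$ in $T_{\varepsilon}$. For a subspace $L$ put
$$
w(L)=\sum_{a}a\cdot\dim\big((L\cap V_{a})/(L\cap V_{a-1})\big).
$$
Then $w(L)$ is the maximum of $\sum_{r\in A}\delta(r)$ over the bases $A$ for $L$. Indeed, a base must contain at least $\dim(L\cap V_{a})$ generators with $\delta\leq a$, and the pivots of an echelon basis for $L$ give equality for every $a$.\\

\noindent A finitely generated, free, graded complex over $R[H]$ is a direct sum of complexes of ranks one and two, by the graded Smith normal form. By theorem \ref{thm:main}, $CT(T_{\varepsilon})$ therefore has a homogeneous basis $p_{0},p_{1},p_{1}',\ldots,p_{g},p_{g}'$, where $\tau=2g+1$, with $\partial p_{0}=0$ and $\partial p_{i}=p_{i}'H^{k_{i}}$. Here $k_{i}\geq0$ and $\sum k_{i}=\ell_{\F}(K_{\varepsilon})$. At $H=1$ this basis is adapted to the filtration, so
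$$
w(L_{-})=\sum_{i}\delta(p_{i}'),\qquad w(L_{+})=\delta(p_{0})+w(L_{-}).
$$
Since $\delta(p_{i})=\delta(p_{i}')+2k_{i}-2$, we also have
$$
w(V)=w(L_{+})+w(L_{-})+2\,\ell_{\F}(K_{\varepsilon})-2g.
$$
Let $\overline{r}=r-(\frac12,\ldots,\frac12)\in\R^{n}$, so that the grading of $r$ in $T_{\varepsilon}$ is $\frac{n}{2}+\varepsilon\cdot\overline{r}$. Let $h_{\pm}$ be the support function of the convex hull of the points
$$
\sum_{r\in A}\overline{r}-\frac12\sum_{r}\overline{r},\qquad A\text{ a base for }L_{\pm},
$$
where the second sum is over all the generators. As $\dim L_{+}=g+1$ and $\dim L_{-}=g$, we obtain
$$
h_{+}(\varepsilon)+h_{-}(\varepsilon)=w(L_{+})+w(L_{-})-w(V)=\tau-1-2\,\ell_{\F}(K_{\varepsilon})
$$
and $h_{+}(\varepsilon)-h_{-}(\varepsilon)=\delta(p_{0})-\frac{n}{2}$. Finally $s_{\F}(K_{\varepsilon})=n_{+}-\delta(p_{0})$, and $n_{+}-\frac{n}{2}$ is half the writhe. $\Diamond$\\

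\noindent Support functions are subadditive, which gives inequalities between the homologies of different knots. Let $\mathrm{def}(S)=\tau-1-2\,\ell_{\F}(K_{\varepsilon})$.

\begin{cor}
We have $\mathrm{def}(S)\geq0$. If $S$ and $S'$ are disjoint sets of crossings, then
$$
\mathrm{def}(S\cup S')\leq\mathrm{def}(S)+\mathrm{def}(S')+\mathrm{def}(\emptyset).
$$
\end{cor}

\noindent{\bf Proof:} Let $h=h_{+}+h_{-}$. A knot and its mirror have dual complexes, and hence the same $\ell_{\F}$, so $h(-\varepsilon)=h(\varepsilon)$ for each sign vector. Then $2h(\varepsilon)\geq h(0)=0$. For the second statement, apply $h$ to $\varepsilon_{S\cup S'}=\varepsilon_{S}+\varepsilon_{S'}-\varepsilon_{\emptyset}$, where the subscript is the set of crossings changed. $\Diamond$

\section{The complex for alternating diagrams}\label{sec:alternating}

\noindent We first lift the alternating theorem of \cite{DR} to the integers, for tangles without closed components.

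\begin{prop}\label{prop:alt}
Let $T$ be a connected, alternating, checkerboard colored tangle diagram in $\Sigma$ with no closed components. Then $\partial=0$ when $H=0$. For each glyph and each value of $\delta$, the integral skein homology of $T$ is free, and its rank is the number of generators with that glyph and grading.
\end{prop}

\noindent{\bf Proof:} Choose the coloring so that $1$-resolutions join black quadrants. We show that there are no moves. The circle $C$ created halfway through a move would be the only contractible circle in its resolution, so it would bound a disc of one color. If the disc is black, it contains the black band at the first crossing. Undoing the first change then cuts it into two discs, which is impossible as we started from a generator. If the disc is white, it contains the white band at the second crossing, and the second change cuts it into two discs. This is impossible as well. The rest follows from theorem \ref{thm:surface} with $R=R_{\Z}$. $\Diamond$\\

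\noindent For such diagrams $CT(T)$ is its own homology at $H=0$, so theorem \ref{thm:grading} describes $\cN$ itself.

\begin{cor}\label{cor:jones}
Let $T$ be an alternating diagram of a knot $K$, weighted in a division ring of characteristic $0$, and set $H=0$. Then $\cN$ is diagonalizable on the span of the spanning trees, with integer eigenvalues. If $m_{i}$ is the multiplicity of the eigenvalue $i$, and $\delta_{0}$ is the common grading of the trees, the Jones polynomial of $K$ is
$$
V_{K}(t)=t^{(n_{+}-\delta_{0})/2}\sum_{i}m_{i}\,(-t)^{i-n_{-}}.
$$
\end{cor}

\noindent{\bf Proof:} With the coloring above, $|r|$ is the number of edges in a spanning tree of the black graph, so it is constant. By proposition \ref{prop:alt} and theorem \ref{thm:grading}, $\cN$ is diagonalizable, and $m_{i}$ is the dimension of the reduced rational Khovanov homology in the normalized homological grading $h=i-n_{-}$. Its quantum grading is $q=2h+n_{+}-\delta_{0}$. The Jones polynomial is the graded Euler characteristic $\sum(-1)^{h}t^{q/2}m_{i}$. $\Diamond$

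\begin{thebibliography}{99}

\bibitem{APS1} M. Asaeda, J. Przytycki, A. Sikora, {\em Categorification of the Kauffman bracket skein module of I-bundles over surfaces}. Algebr. Geom. Topol. 4:1177--1210 (2004).

\bibitem{APS2} M. Asaeda, J. Przytycki, A. Sikora, {\em Categorification of the skein module of tangles}. Primes and knots, 1--8, Contemp. Math. 416, Amer. Math. Soc., 2006.

\bibitem{Bald} J. Baldwin, A. Levine, {\em A combinatorial spanning tree model for knot Floer homology}. arXiv:1105.5199.

\bibitem{BLS} J. Baldwin, A. Levine, S. Sarkar, {\em Khovanov homology and knot Floer homology for pointed links}. J. Knot Theory Ramifications 26 (2017).

\bibitem{BCD} A. Banerjee, A. Chakraborty, S. K. Das, {\em A spanning tree model for Khovanov homology, Rasmussen's $s$-invariant and exotic discs in the $4$-ball}. Preprint (2025).

\bibitem{Bar} D. Bar-Natan, {\em Khovanov's homology for tangles and cobordisms}. Geom. Topol. 9:1443--1499 (2005).

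\bibitem{BS} J. Batson, C. Seed, {\em A link splitting spectral sequence in Khovanov homology}. arXiv:1303.6240.

\bibitem{CK} A. Champanerkar, I. Kofman, {\em Spanning trees and Khovanov homology}. Proc. Amer. Math. Soc. 137:2157--2167 (2009).

\bibitem{Cr} M. Crainic, {\em On the perturbation lemma, and deformations}. arXiv:math/0403266.

\bibitem{DZ} B. Daniels, M. Zhang, {\em On the categorified wrapping number conjecture}. arXiv:2501.02623.

\bibitem{DR} N. Duong, L. Roberts, {\em Twisted skein homology}. arXiv:1209.2967.

\bibitem{GHM} E. Gorsky, M. Hogancamp, A. Mellit, {\em Tautological classes and symmetry in Khovanov--Rozansky homology}. Duke Math. J. 173 (2024).

\bibitem{HN} M. Hedden, Y. Ni, {\em Khovanov module and the detection of unlinks}. Geom. Topol. 17:3027--3076 (2013).

\bibitem{ILM} D. Iltgen, L. Lewark, L. Marino, {\em Khovanov homology and rational unknotting}. arXiv:2110.15107.

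\bibitem{TJ} T. Jaeger, {\em A remark on Roberts' totally twisted Khovanov homology}. arXiv:1109.1805.

\bibitem{KWZ1} A. Kotelskiy, L. Watson, C. Zibrowius, {\em Immersed curves in Khovanov homology}. arXiv:1910.14584.

\bibitem{KWZ2} A. Kotelskiy, L. Watson, C. Zibrowius, {\em On mutation invariance in Khovanov homology}. arXiv:2602.23442.

\bibitem{Kriz} D. Kriz, I. Kriz, {\em Baldwin--Ozsv\'ath--Szab\'o cohomology is a link invariant}. arXiv:1109.0064.

\bibitem{Lee} E. S. Lee, {\em An endomorphism of the Khovanov invariant}. Adv. Math. 197:554--586 (2005).

\bibitem{Mann} A. Manion, {\em A sign assignment in totally twisted Khovanov homology}. arXiv:1109.4982.

\bibitem{Naot} G. Naot, {\em The universal Khovanov link homology theory}. Algebr. Geom. Topol. 6:1863--1892 (2006).

\bibitem{Ras} J. Rasmussen, {\em Khovanov homology and the slice genus}. Invent. Math. 182:419--447 (2010).

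\bibitem{Ren} Q. Ren, {\em A counterexample to the wrapping number conjecture}. arXiv:2609.11084.

\bibitem{LR} L. Roberts, {\em Totally twisted Khovanov homology}. arXiv:1109.0508.

\bibitem{Sano} T. Sano, {\em A $y$-ification of Khovanov homology}. arXiv:2602.17435.

\bibitem{Weh} S. Wehrli, {\em A spanning tree model for Khovanov homology}. J. Knot Theory Ramifications 17:1561--1574 (2008).

\end{thebibliography}
\end{document}
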